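\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\newcommand{\vv}{\mathsf{v}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\spr}{\operatorname{spr}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Counterexamples to the Springer Analogue of Haiman's Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Trinh expanded the graded Weyl group character of a regular semisimple Lusztig variety in total Springer characters. Extending a conjecture of Haiman, he predicted that the coefficient at any character inflated from a product of symmetric groups is positive and unimodal. We disprove this. Explicit smooth Lusztig varieties give coefficients of mixed sign in types $B_n$, $C_n$, $D_n$ for all $n\geq 58$, $46$, $52$, respectively. As $n\to\infty$, both positivity and unimodality fail for almost every inflated character. The proofs combine a determinantal formula for the class functions dual to the Springer characters with a product formula that comes from the cuspidal unipotent characters of finite classical groups.
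\end{abstract}

\maketitle

\section{Conjectures and Results}

\subsection{Motivation}

This paper concerns Trinh's proposal \cite{T1} for carrying Haiman's conjecture on Hecke algebra characters over to arbitrary Weyl groups.

Let $G$ be a connected complex reductive group with Weyl group $W$. Its Hecke algebra has a standard basis $T_w$, with $T_s^2=(\vv^2-1)T_s+\vv^2$, and a Kazhdan--Lusztig basis $c_z$, with $c_s=\vv^{-1}(1+T_s)$. Each class function $\chi$ on $W$ deforms to a trace $\chi_\vv$. For $W=S_n$, Haiman \cite{H} conjectured that the traces attached to the monomial symmetric functions take positive, unimodal values at every $c_z$.

For general $W$, let $\{-,-\}$ be Lusztig's truncated Fourier pairing, and put
\[
\tau_z=\sum_{\chi,\chi'\in\Irr(W)}\{\chi,\chi'\}\,\chi'_\vv(c_z)\,\chi .
\]
Trinh \cite{T1} and, independently, Brosnan--Hong--Lee \cite{BHL2} showed that $\vv^{\ell(z)}\tau_z$ is the graded character of the intersection cohomology of a regular semisimple Lusztig variety for $z$. If Springer's correspondence sends $\psi\in\Irr(W)$ to $(u,\mathcal E)$, let $\spr_\psi$ be the ungraded character of the multiplicity space $\mathrm H^*(\mathcal B_u)_{\mathcal E}$. Define $\alpha^z_\psi\in\mathbb Z[\vv^{\pm1}]$ by
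\[
\tau_z=\sum_{\psi\in\Irr(W)}\alpha^z_\psi\,\spr_\psi .
\]
Trinh considers three properties of the nonzero coefficients of $\alpha_\psi^z$:
\begin{itemize}
\item[$(\vartriangle)$] their absolute values are unimodal;
\item[$(\pm)$] they all have the same sign;
\item[$(+)$] they are all positive.
\end{itemize}

\begin{conj}[{\cite[\S1.4]{T1}}]\label{conj}
If $\psi$ is inflated from a product of symmetric groups, then $(\vartriangle)$ and $(\pm)$ hold for all $z$. So does $(+)$, apart from an exception involving type $G_2$.
\end{conj}

Trinh checked this in rank $\leq5$, and in rank $6$ for rationally smooth $z$. In type $A$ it is Haiman's conjecture, which McNulty has proved for hook shapes \cite{Mc1} and checked for $n\leq10$ \cite{Mc2}. For $312$-avoiding $z$, the positivity is the Shareshian--Wachs conjecture \cite{CHSS}, proved at $\vv=1$ by Hikita \cite{Hi} and in general in \cite{O}.

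\subsection{Counterexamples}

From now on, $G$ has type $B_n$, $C_n$ or $D_n$. Let $W_n$ be the group of signed permutations. Its irreducible characters $\psi_{\xi,\eta}$ are indexed by bipartitions, with $\psi_{(n),\emptyset}$ trivial. We call the characters $\psi_{\nu,\emptyset}$ and $\psi_{\emptyset,\nu}$, and their restrictions to $W(D_n)$, \emph{inflated}. They factor through $S_2\times S_n$, and for $n\geq5$ they are exactly the characters to which Conjecture~\ref{conj} applies \cite{Mx}.

Say that $z$ is \emph{smooth} if its Schubert variety is smooth. Write $[a]=(\vv^a-\vv^{-a})/(\vv-\vv^{-1})$ and $[a]!=[1][2]\cdots[a]$.

\begin{thm}\label{thm:explicit}
Let $G$ have type $B_n$ with $n\geq58$, type $C_n$ with $n\geq46$, or type $D_n$ with $n\geq52$. There are an inflated character $\psi$ and a smooth element $z$ such that
\[
\alpha^z_\psi=(\vv^4-\vv^2-3-\vv^{-2}+\vv^{-4})\cdot\Gamma ,
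\]
where $\Gamma$ is a product of factorials $[a]!$. In particular, $(\pm)$ and $(+)$ fail, and Conjecture~\ref{conj} is false.
\end{thm}

The last assertion holds because the leading coefficient is positive and the value at $\vv=1$ is negative. The pairs $(\psi,z)$ are written down in Section~\ref{sec:examples}. Since $z$ is smooth, $\vv^{\ell(z)}\tau_z$ is also the graded character of a regular semisimple Hessenberg variety \cite{BHL1}. So even the Springer analogue of the Stanley--Stembridge conjecture fails.

In large rank, the failure is typical.

\begin{thm}\label{thm:almost}
In each of the types $B_n$, $C_n$, $D_n$, the following holds for a proportion of the inflated characters $\psi$ that tends to $1$ as $n\to\infty$: There is a smooth $z$ such that $\alpha_\psi^z$ has none of the properties $(\vartriangle)$, $(\pm)$, $(+)$.
\end{thm}

Both theorems come from exact formulas, which we describe next. No computer calculation is used.

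\subsection{Monomial Characters}

To treat all inflated characters together, we fix a column of the following table.
\[
\begin{array}{c|ccccc}
\text{type}&B&C&D&C&B\\ \hline
\chi_{\xi,\eta}&\psi_{\xi,\eta}&\psi_{\xi,\eta}&\psi_{\xi,\eta}|_W&\psi_{\eta,\xi}&\psi_{\eta,\xi}\\
\delta&2&1&0&-1&-2\\
\epsilon&1&1&0&-1&-1
\end{array}
\]
We write $\alpha_\nu^z$ for $\alpha^z_\psi$ when $\psi=\chi_{\nu,\emptyset}$. A symmetric function of degree $n$ in two alphabets $X,Y$ defines a class function on $W$ through $s_\xi[X]s_\eta[Y]\mapsto\chi_{\xi,\eta}$.

Given $\nu\vdash n$, let $k$ be the number of $i\geq1$ such that $\nu_i\geq2i-\delta$. Split $\nu$ as $(\lambda,\mu)$, where $\lambda=(\nu_1,\dots,\nu_k)$. Thus
\begin{equation}\label{eq:split}
\lambda_i\geq2k-\delta\quad(i\leq k),\qquad \mu_1\leq2k+1-\delta .
\end{equation}
Expand the monomial symmetric function as $m_\mu=\sum_{\pi\leq\mu}K^{-1}_{\mu\pi}s_\pi$, and set
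\[
\phi_\nu=\sum_\pi K^{-1}_{\mu\pi}\det\bigl(h_{(\lambda,\pi)_i-i+j}[Z_i]\bigr)_{i,j},
\qquad
Z_i=\begin{cases}X-Y&i\leq k,\\ X&i>k.\end{cases}
\]
These class functions play the role of Haiman's monomial characters.

\begin{thm}\label{thm:dual}
For $\chi\in\Irr(W)$, the scalar product $(\phi_\nu,\spr_\chi)$ is $1$ if $\chi=\chi_{\nu,\emptyset}$ and $0$ otherwise. Hence $\alpha^z_\nu=(\tau_z,\phi_\nu)$ for all $z$.
\end{thm}

The function $\phi_\nu$ is a specialization of one of Shoji's Hall--Littlewood functions for symbols \cite{Sh}. Raising-operator formulas in this setting are due to Shoji and Waldspurger \cite{Wa}, and related creation operators to Orr--Shimozono \cite{OS}. We prove Theorem~\ref{thm:dual} directly, because we also need bounds on the constituents of $\phi_\nu$.

\subsection{A Product Formula}

Fix an even integer $M=2r\geq2$ and put $M'=M-\epsilon$. For a symmetric polynomial $F$ in $M$ variables and $\nn=(n_1,\dots,n_r)$, let
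\[
F\langle\nn\rangle=\text{the coefficient of $x_1^{n_1}\cdots x_r^{n_r}$ in }F(\vv x_1,\vv^{-1}x_1,\dots,\vv x_r,\vv^{-1}x_r).
\]
When $\sum n_i=n$ and all $n_i\geq2M'$, we define in Section~\ref{sec:product} a smooth element $z_\nn\in W$ and a product of factorials $\Gamma_\nn$.

\begin{thm}\label{thm:product}
Suppose that $\nu=(\lambda,\mu)$ has exactly $M$ parts, that $M>k$, and that $\nu_M\geq M'$. Let $F_\nu=\sum_\pi s_{(\lambda,\pi)}$, where $\pi$ runs over the distinct rearrangements of the $M-k$ parts of $\mu$. Then
\[
\alpha_\nu^{z_\nn}=\Gamma_\nn\cdot F_\nu\langle\nn\rangle .
\]
\end{thm}

Here Schur functions of integer vectors are defined by the Jacobi--Trudi determinant. For $k=0$, the polynomial $F_\nu$ is a monomial symmetric function. For $k>0$ it can have negative coefficients, and these produce the counterexamples.

\subsection{Further Directions}

We prove nothing about Haiman's original conjecture or about the exceptional types. Nor do our examples bear against the conjectures of Brosnan--Hong--Lee \cite{BHL2}, which use the products $h_\xi[X]h_\eta[Y]$ in place of Springer characters. Positivity in that basis has been proved for type-$C$ Hessenberg varieties by Jeong--Lee \cite{JL}.

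We do not claim that the ranks in Theorem~\ref{thm:explicit} are optimal.

\begin{quest}
What is the least rank in which Conjecture~\ref{conj} fails? Does it hold whenever $\mu$ is empty, so that $\phi_\nu=s_\nu[X-Y]$?
\end{quest}

\section{Setup}

Here we fix notation and state the published results that we use.

\subsection{Symmetric Functions}

We use plethystic notation, with $\Omega=\sum_ih_i$. For a finitely supported integer vector $\gamma$, put $|\gamma|_p=\gamma_1+\dots+\gamma_p$ and $s_\gamma=\det(h_{\gamma_i-i+j})$. Either $s_\gamma=0$, or $s_\gamma=\pm s_\xi$ for the partition $\xi$ such that $(\xi_i-i)_i$ is the decreasing rearrangement of $(\gamma_i-i)_i$. We call $\xi$ the \emph{straightening} of $\gamma$. It satisfies $|\xi|_p\geq|\gamma|_p$.

For $\delta\geq0$, a class function $\phi$ on $W_n$ corresponds to the symmetric function
\begin{equation}\label{eq:ch}
\frac1{|W_n|}\sum_{w\in W_n}\phi(w)\prod p_l[X\pm Y],
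\end{equation}
with one factor for each cycle of $w$, of length $l$ and sign $\pm$ \cite[I, App.~B]{M}. For $\delta<0$, interchange $X$ and $Y$. In either case:
\begin{itemize}
\item Induction from $S_a\times W_b$ sends $f\otimes\phi$ to $f[X+Y]\,\phi$. For $b>0$, the same holds in type $D$ by Mackey's formula.
\item Division by the class function $w\mapsto\det(1-tw)$ is the substitution
\begin{equation}\label{eq:pleth}
X\mapsto\frac{X+tY}{1-t^2},\qquad Y\mapsto\frac{Y+tX}{1-t^2}.
\end{equation}
\end{itemize}

\subsection{Symbols}

Put $\delta_1=\epsilon$ and $\delta_2=\delta$. For $\sigma\in\{1,2\}$, the \emph{symbol of step $\sigma$} of $(\xi,\eta)$ has the two rows $(\xi_i-\sigma i)_{i\geq1}$ and $(\eta_i-\sigma i-\delta_\sigma)_{i\geq1}$. Let
\[
\Sigma^\sigma_{p,j}(\xi,\eta)=\sum_{i\leq p}(\xi_i-\sigma i)+\sum_{i\leq j}(\eta_i-\sigma i-\delta_\sigma),
\qquad
\Sigma^\sigma_N=\max_{p+j=N}\Sigma^\sigma_{p,j}.
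\]
Thus $\Sigma_N^\sigma$ is the sum of the $N$ largest entries. Step $2$ governs the Springer correspondence, and step $1$ governs families. In type $D$, the character $\chi_{\xi,\xi}$ splits in two, and we assign the symbols of $(\xi,\xi)$ to both constituents.

If $\chi\in\Irr(W)$ corresponds to $(u,\mathcal E)$, put $d(\chi)=\dim\mathcal B_u$ and
\[
Q_\chi=\sum_it^{d(\chi)-i}\,\mathrm H^{2i}(\mathcal B_u)_{\mathcal E},
\]
so that $Q_\chi$ becomes $\spr_\chi$ at $t=1$.

\begin{thm}[Borho--MacPherson, Lusztig, Shoji]\label{thm:springer}
\begin{enumerate}
\item $Q_\chi-\chi$ involves only characters $\chi'$ with $d(\chi')<d(\chi)$.
\item $(\det(1-tw)Q_\chi,Q_{\chi'})=0$ whenever $d(\chi)\neq d(\chi')$.
\item If $\chi$ is labeled by $(\xi,\eta)$, then
$d(\chi)=\sum_{N\geq1}\bigl(n+\Sigma^2_N(\emptyset,\emptyset)-\Sigma^2_N(\xi,\eta)\bigr)$.
\end{enumerate}
\end{thm}

Parts (1) and (2) are the triangularity and orthogonality of Green functions; see \cite[\S24]{L3} and \cite[\S2]{CH}. Part (3) is read off from the explicit Springer correspondence \cite[\S\S11--13]{L2}, \cite[\S13.3]{C}. Indeed, $d(\chi)$ depends only on the multiset of entries of the step-$2$ symbol. When the two rows interlace, the local system is trivial, and both sides equal the lowest degree in which $\chi$ occurs in the coinvariant algebra.

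\subsection{Families}\label{subsec:families}

For a split form of $G$ over a finite field, let $R_\chi$ be the almost character and $\rho_\chi$ the principal series character attached to $\chi$. By definition, $\{\chi,\chi'\}=(\rho_\chi,R_{\chi'})$. This vanishes unless the step-$1$ symbols of $\chi$ and $\chi'$ have the same multiset of entries.

We need its value only on certain families. Put
\[
g=\min(M,M'),\qquad g'=\max(M,M'),\qquad L=M+M'.
\]
Let $l_1>\dots>l_L\geq0$ be integers. Consider the bipartitions with $\ell(\xi)\leq M$ and $\ell(\eta)\leq M'$ for which the sets $\{\xi_i+M-i\}_{i\leq M}$ and $\{\eta_i+M'-i\}_{i\leq M'}$ partition $\{l_1,\dots,l_L\}$. They form a family. Write $\chi_S=\chi_{\xi,\eta}$, where $S\subseteq\{1,\dots,L\}$ indexes the smaller of the two sets (the second, if $M=M'$). Thus $|S|=g$.

The unipotent characters $\rho_S$ of the family are indexed by all $S\subseteq\{1,\dots,L\}$ with $|S|\equiv g\pmod2$, and $\rho_S=\rho_{\chi_S}$ when $|S|=g$. In type $D$, complementary subsets label the same character. Put $\varrho_S=\sum_\chi(\rho_S,R_\chi)\chi$ and $S_0=\{2,4,\dots,2g\}$.

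\begin{thm}[Lusztig {\cite[3.8, 4.5, 4.6, 4.23]{L1}}]\label{thm:lusztig}
\begin{enumerate}
\item $\displaystyle\varrho_S=2^{-g}\sum_{|S'|=g}(-1)^{|(S\triangle S_0)\cap(S'\triangle S_0)|}\chi_{S'}$.
\item For $y\in W$, let $\overline{X(y)}$ be the closure of the Deligne--Lusztig variety. Then
\[
\vv^{\ell(y)}\varrho_{S,\vv}(c_y)=\sum_i(-\vv)^i\bigl(\rho_S,\mathrm{IH}^i(\overline{X(y)})\bigr).
\]
\end{enumerate}
\end{thm}

In type $D$, each character occurs twice in the sum in (1). In all classical types, the left-hand side of (2) is a polynomial in $\vv^2$. So the odd terms vanish, and the coefficients of $\varrho_{S,\vv}(c_y)$ are nonnegative integers.

\section{Monomial Characters}

In this section we prove Theorem~\ref{thm:dual}, by deforming $\phi_\nu$ and checking two triangularity properties.

Let $U=u_1+\dots+u_k$ and $\bar U=u_1^{-1}+\dots+u_k^{-1}$. Write $\mathcal I(E)$ for the coefficient of $u^\lambda$ in $E\prod_{i<j}(1-u_j/u_i)$. Bernstein's formula \cite[I.5, Ex.~29]{M} says that
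\begin{equation}\label{eq:bernstein}
\mathcal I\bigl(u^{-\beta}\,\Omega[UX]\,s_\pi[X-\bar U]\bigr)=s_{(\lambda+\beta,\pi)}[X]\qquad(\beta\in\mathbb Z^k).
\end{equation}
With $P_\mu$ the Hall--Littlewood function, define
\[
\Phi=\mathcal I\bigl(\Omega[U(X-tY)]\,P_\mu[X-\bar U;t^2]\bigr).
\]
Since $P_\mu[\,\cdot\,;1]=m_\mu$, formula \eqref{eq:bernstein} and the multilinearity of determinants show that $\Phi=\phi_\nu$ at $t=1$.

We have $\Omega[-tUY]=\sum_\eta(-t)^{|\eta|}s_{\eta'}[U]s_\eta[Y]$, and $P_\mu$ is $s_\mu$ plus terms $s_\pi$ with $\pi<\mu$. So $\Phi$ is a $\mathbb Z[t]$-linear combination of the products
\begin{equation}\label{eq:terms}
s_{(\lambda-\beta,\pi)}[X]\,s_\eta[Y],\qquad \pi\leq\mu,\quad u^\beta\text{ a monomial of }s_{\eta'}[U].
\end{equation}

\begin{lem}\label{lem:bound}
Suppose that a product \eqref{eq:terms} equals $\pm s_\xi[X]s_\eta[Y]$. For all $p,j\geq0$, there is an integer $f$ with $0\leq f\leq j$ such that
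\begin{align*}
\Sigma^2_{p,j}(\xi,\eta)&\leq\Sigma^2_{p+f,j-f}(\nu,\emptyset)-f^2,\\
\Sigma^1_{p,j}(\xi,\eta)&\leq\Sigma^1_{p+f,j-f}(\nu,\emptyset)-f(\nu_k-k+\epsilon).
\end{align*}
If $k=0$, then $f=0$.
\end{lem}

\begin{proof}
Let $\gamma=(\lambda-\beta,\pi)$. There is a set $I$ of size $p$ with $|\xi|_p=\sum_{i\in I}(\gamma_i-i)+\binom{p+1}2$. Say that $I$ has $k-e$ elements $\leq k$ and $l$ elements $>k$. Then $\sum_{i\in I}i\geq\binom{p+1}2+el$. Any $e$ entries of $\beta$ have sum at most $|\eta'|_e$, so the other $k-e$ entries have sum at least $|\eta|-|\eta'|_e\geq|\eta|_j-ej$. Therefore
\[
|\xi|_p+|\eta|_j\leq|\lambda|_{k-e}+|\mu|_l+e(j-l).
\]
If $e=0$ or $j\leq l$, the right-hand side is at most $|\nu|_p$, and $f=0$ works.

Otherwise, let $f=\min(e,j-l)$ and $f'=\max(e,j-l)$, so that $f+f'=k-p+j$. Since $|\lambda|_{k-e}+|\mu|_l+f\nu_k\leq|\nu|_{p+f}$, we get
\[
|\xi|_p+|\eta|_j\leq|\nu|_{p+f}-f\nu_k+ff'.
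\]
Also $\Sigma^\sigma_{p,j}(\emptyset,\emptyset)-\Sigma^\sigma_{p+f,j-f}(\emptyset,\emptyset)=f(\sigma(k-f')-\delta_\sigma)$. Adding these,
\[
\Sigma^\sigma_{p,j}(\xi,\eta)-\Sigma^\sigma_{p+f,j-f}(\nu,\emptyset)\leq-f\bigl(\nu_k-\sigma k+\delta_\sigma+(\sigma-1)f'\bigr).
\]
For $\sigma=1$ this is the claim. For $\sigma=2$, use \eqref{eq:split} and $f'\geq f$.
\end{proof}

Write $\psi=\chi_{\nu,\emptyset}$.

\begin{lem}\label{lem:lower}
$\Phi-\psi$ involves only characters $\chi$ with $d(\chi)>d(\psi)$.
\end{lem}

\begin{proof}
For any nonzero product \eqref{eq:terms}, Lemma~\ref{lem:bound} gives $\Sigma_N^2(\xi,\eta)\leq\Sigma_N^2(\nu,\emptyset)$ for all $N$. By Theorem~\ref{thm:springer}(3), it suffices to show that equality for all $N$ forces $\eta=\emptyset$ and $\pi=\mu$.

By \eqref{eq:split}, the first $k$ entries in the first row of the step-$2$ symbol of $(\nu,\emptyset)$ strictly exceed all its other entries. So $(k,0)$ is the only pair at which $\Sigma_k^2(\nu,\emptyset)$ is attained. Equality for $N=k$ then forces $f=0$ and $(p,j)=(k,0)$ in Lemma~\ref{lem:bound}, whence $|\xi|_k=|\lambda|$. Since $\beta\geq0$ and $(\lambda,\pi)$ is a partition, this gives $\beta=0$. Thus $\eta=\emptyset$ and $\xi=(\lambda,\pi)$. Finally, the two symbols have the same entries, so $\pi=\mu$.
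\end{proof}

\begin{lem}\label{lem:upper}
$\Phi/\det(1-tw)$ involves only characters $\chi$ with $d(\chi)\leq d(\psi)$.
\end{lem}

\begin{proof}
By \eqref{eq:pleth}, this class function is
\[
\mathcal I\Bigl(\Omega[UX]\,P_\mu\Bigl[\frac{Z}{1-t^2};t^2\Bigr]\Bigr),\qquad Z=(X-\bar U)+tY+t^2\bar U .
\]
The second factor is a combination of the $s_\omega[Z]$ with $\omega\geq\mu$ \cite[III.5, Ex.~7]{M}. Expand it in the three summands of $Z$ and apply \eqref{eq:bernstein}. We obtain a combination of products $s_{(\lambda+\beta,\pi)}[X]s_\eta[Y]$ with $\beta\geq0$. By the Littlewood--Richardson rule, they satisfy $|\pi|_i+|\eta|_i+|\beta|\geq|\mu|_i$ for all $i$. If $\xi$ is the straightening of $(\lambda+\beta,\pi)$, it follows that
\begin{equation}\label{eq:upper}
\Sigma^2_{p,j}(\xi,\eta)\geq\Sigma^2_{p,j}(\nu,\emptyset)\qquad\text{whenever }p\leq k+j .
\end{equation}
It suffices to show that $\Sigma^2_N(\xi,\eta)\geq\Sigma^2_N(\nu,\emptyset)$ for all $N$. Let the right-hand side be attained at $(p,j)$. If $p>k$, then \eqref{eq:split} gives
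\begin{equation}\label{eq:step}
\Sigma^2_{p,j}(\nu,\emptyset)-\Sigma^2_{p-1,j+1}(\nu,\emptyset)\leq2(k+j+1-p)+1 .
\end{equation}
So $p\leq k+j+1$, and by \eqref{eq:upper} we may assume equality. For every bipartition,
\[
\Sigma^2_{p,j}+\Sigma^2_{p-1,j+1}=\Sigma^2_{p-1,j}+\Sigma^2_{p,j+1},
\]
and \eqref{eq:upper} applies to both terms on the right. With \eqref{eq:step}, this yields $2\Sigma^2_N(\xi,\eta)\geq2\Sigma^2_N(\nu,\emptyset)-1$. We conclude by integrality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
If $d(\chi)\leq d(\psi)$, then Lemma~\ref{lem:lower} and Theorem~\ref{thm:springer}(1) give $(\Phi,Q_\chi)=(\psi,\chi)$. By Lemma~\ref{lem:upper} and Theorem~\ref{thm:springer}(1), $\Phi$ is a $\mathbb Q(t)$-linear combination of the $\det(1-tw)Q_{\chi'}$ with $d(\chi')\leq d(\psi)$. So if $d(\chi)>d(\psi)$, then $(\Phi,Q_\chi)=0$ by Theorem~\ref{thm:springer}(2). Now set $t=1$.
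\end{proof}

The next result lets us discard parts of $\mu$.

\begin{cor}\label{cor:remove}
Let $y\times z$ lie in the parabolic subgroup $S_a\times W'$ of $W$, where $W'$ has the same type as $W$ and rank $n-a\geq2$. If $\tau_y=\sum_\theta b_\theta h_\theta$, then
\[
\alpha_\nu^{y\times z}=\sum_\theta b_\theta\,\alpha^z_{\nu\setminus\theta},
\]
where $\theta\vdash a$ runs over the submultisets of the parts of $\mu$.
\end{cor}

\begin{proof}
The formation of $\tau$ commutes with parabolic induction \cite{T2}, \cite[\S5]{T1}, so $\tau_{y\times z}=\tau_y[X+Y]\,\tau_z$. The adjoint of multiplication by $h_j[X+Y]$ extracts the coefficient of $x^j$ after the substitution $(X,Y)\mapsto(X+x,Y+x)$. This substitution fixes $X-Y$. For $j>0$, the coefficient of $x^j$ in $m_\mu[X-\bar U+x]$ is $m_{\mu\setminus j}[X-\bar U]$ if $j$ is a part of $\mu$, and $0$ otherwise. Since removing a part of $\mu$ does not change $k$, the adjoint sends $\phi_\nu$ to $\phi_{\nu\setminus j}$ or to $0$ accordingly.
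\end{proof}

\section{Chains of Parabolic Subgroups}

This section introduces our smooth elements and evaluates two kinds of traces on them. We use the simple roots $e_1-e_2,\dots,e_{n-1}-e_n$, together with $e_n$, $2e_n$ or $e_{n-1}+e_n$.

\subsection{Chain Elements}

Cut $\{1,\dots,n\}$ into consecutive, possibly empty, intervals $A_1,O_1,\dots,A_g,O_g$. Put $O_0=\emptyset$ and $C_i=O_{i-1}\cup A_i\cup O_i$. Define $\mathsf h(j)=\max C_i$ for $j\in O_{i-1}\cup A_i$, and $\mathsf h(j)=n$ for $j\in O_g$.

For $i\leq g$, let $W_{(i)}$ be the symmetric group on $C_i$. Let $W_{(g+1)}$ be the subgroup of $W$ fixing every index outside $O_g$. These are standard parabolic subgroups. Write $c_{(i)}$ for the Kazhdan--Lusztig element of the longest element of $W_{(i)}$. The following construction is a special case of the staircase diagrams of Richmond--Slofstra \cite{RS}.

\begin{lem}\label{lem:chain}
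There is an element $z\in W$, smooth in every characteristic, such that:
\begin{enumerate}
\item $w\leq z$ if and only if $0<w(j)\leq\mathsf h(j)$ for all $j\notin O_g$.
\item The tangent weights of its Schubert variety $X_z$ at the base point are the negative roots that belong to some $W_{(i)}$.
\item $c_{(1)}\cdots c_{(g+1)}$ is a nonzero scalar multiple of $c_z$.
\end{enumerate}
\end{lem}

We call $z$ a \emph{chain element}.

\begin{proof}
Let $\mathbf P_i\supseteq B$ be the parabolic subgroup with Weyl group $W_{(i)}$, and let $\mathbf Q_i$ be generated by $\mathbf P_i,\dots,\mathbf P_{g+1}$. Then $X_i=\mathbf P_i\cdots\mathbf P_{g+1}/B$ is a Schubert variety in $\mathbf Q_i/B$. The group $\mathbf P_i\cap\mathbf Q_{i+1}=\mathbf P_i\cap\mathbf P_{i+1}$ stabilizes $X_{i+1}$. So projection to $G/\mathbf Q_{i+1}$ makes $X_i$ a bundle over $\mathbf P_i/(\mathbf P_i\cap\mathbf P_{i+1})$ with fiber $X_{i+1}$. Define $z$ by $X_z=X_1$. Smoothness, (2) and (3) follow by descending induction on $i$.

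The elements $w\leq z$ form the set $W_{(1)}\cdots W_{(g+1)}$, so they satisfy the inequalities in (1). Conversely, suppose that $w$ satisfies them. Then $w(A_1)\subseteq C_1$, so after left multiplication by $W_{(1)}$ we may assume that $w$ fixes $A_1$ pointwise. The inequalities persist, and now give $w(O_1\cup A_2)\subseteq C_2$. Continuing in this way, we reach an element of $W_{(g+1)}$.
\end{proof}

\subsection{Induced Traces}

Let $f_0$ be a dominant cocharacter with stabilizer $W_J$. For $f\in Wf_0$, write $f=df_0$ with $d$ of minimal length, and use conjugation by $d$ to identify $W_J$ with the stabilizer $W_f$.

The next lemma is the smooth case of the localization argument of Billey--Braden \cite{BB} and Grojnowski--Haiman \cite{GH}. For $S_n$, compare \cite[Lemma~3.5]{Mc1}.

\begin{lem}\label{lem:induce}
Let $z$ be a chain element. For each $f\in Wf_0$, the set $\{w\in W_f\mid w\leq z\}$ is the Bruhat interval of $W_f$ below a smooth element $z_f$. For every class function $\phi$ on $W_J$,
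\[
(\Ind_{W_J}^W\phi)_\vv(c_z)=\sum_{f\in Wf_0}\vv^{a(f)}\phi_\vv(c_{z_f}),\qquad a(f)=\sum_\alpha\sgn\langle\alpha,f\rangle,
\]
where $\alpha$ runs over the weights in Lemma~\ref{lem:chain}(2).
\end{lem}

\begin{proof}
Let $L_f$ be the centralizer of $f$ in $G$. The intersection $X_z\cap L_fB/B$ is a union of Schubert varieties of $L_f$, hence is connected. It is therefore a component of the $f$-fixed locus of $X_z$, hence is smooth. So it is a single smooth Schubert variety $X_{z_f}$.

Let $x\in W_J$ and $y=dxd^{-1}$. At $\vv^2=q$, the coefficient of $T_{dx}$ in $(\sum_{w\leq z}T_w)T_d$ counts the $\mathbb F_q$-points of $X_z\cap dxBd^{-1}B/B$. Since $d$ is minimal, $dxBd^{-1}B=U_fyB$, where $U_f$ is the unipotent group with roots $\langle\alpha,f\rangle>0$. So we are counting the points of $X_z$ that $f$ attracts to $yB$. Let $a_+$ and $a_-$ be the numbers of tangent weights on which $f$ is positive and negative. By the Bia\l ynicki-Birula theorem, the count is $q^{a_+}$ if $y\leq z_f$, and $0$ otherwise.

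Hence the induced trace of $\sum_{w\leq z}T_w$ is $\sum_f\vv^{2a_+}\phi_\vv(\sum_{y\leq z_f}T_y)$. Divide by $\vv^{\ell(z)}$ and use $\ell(z)=\ell(z_f)+a_++a_-$.
\end{proof}

\subsection{The Cuspidal Trace}

Let $\mathcal R=s_{(M',\dots,M')}[X-Y]$, where the rectangle has $M$ rows. When $X$ has $M$ letters and $Y$ has $M'$ letters, this is the resultant $\prod_{i,j}(x_i-y_j)$ \cite[I.3, Ex.~23]{M}.

Put $S_c=\{1,\dots,L\}$ if $\epsilon\geq0$, and $S_c=\emptyset$ if $\epsilon=-1$. Since $M$ is even, $|S_c|\equiv g\pmod2$.

\begin{lem}\label{lem:laplace}
Let $\bar\kappa$ be a partition with at most $M$ parts, and take $l_i=\bar\kappa_i+L-i$ in \S\ref{subsec:families}. Then
\[
\varrho_{S_c}\equiv\pm2^{-g}s_{\bar\kappa}[X+Y]\,\mathcal R
\]
modulo the $\chi_{\xi,\eta}$ with $\ell(\xi)>M$ or $\ell(\eta)>M'$. The sign is independent of $\bar\kappa$. For $\bar\kappa=\emptyset$, the congruence is an equality.
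\end{lem}

\begin{proof}
For $S=S_c$, the sign in Theorem~\ref{thm:lusztig}(1) is $(-1)^{\sum_{i\in S'}i}$. Consider the alternant with exponents $l_1,\dots,l_L$ in the variables $x_1,\dots,x_M,y_1,\dots,y_{M'}$. Divided by the Vandermonde determinants in $x$ and in $y$, it equals $s_{\bar\kappa}(x,y)\prod(x_i-y_j)$. Its Laplace expansion along the $y$-variables gives the congruence. For the last assertion, note that all constituents of $\mathcal R$ satisfy $\ell(\xi)\leq M$ and $\ell(\eta)\leq M'$.
\end{proof}

Write $\varrho=\pm2^{-g}\mathcal R$ for the class function $\varrho_{S_c}$ obtained when $\bar\kappa=\emptyset$. It lives in rank $n_0=MM'$ and belongs to the cuspidal unipotent character.

\begin{prop}\label{prop:cusp}
Let $y$ be a chain element in rank $n_0$. Then
\[
\varrho_\vv(c_y)=\begin{cases}\prod_{i=1}^g[i]!\,[g'-i]!&\text{if $|O_i|=i$ and $|A_i|=g'-i$ for all $i$},\\0&\text{otherwise.}\end{cases}
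\]
\end{prop}

\begin{proof}
We first compute at $\vv=1$, by a form of MacMahon's master theorem (compare \cite{GJ}). Define $0$--$1$ matrices of size $n_0$ by $E_{jj'}=1\iff j'\leq\mathsf h(j)$ and $E'_{jj'}=1\iff j\in O_g$. Let $\mathbf t=\operatorname{diag}(t_1,\dots,t_{n_0})$. Specialize $X$ and $Y$ to the spectra of $\mathbf t(E+E')$ and $\mathbf t(E-E')$, in the opposite order if $\delta<0$.

Each power sum in \eqref{eq:ch} then becomes twice the generating function of closed walks with an even, or an odd, number of $E'$-steps. By Lemma~\ref{lem:chain}(1), it follows that $\sum_{w\leq y}\mathcal R(w)$ is the coefficient of $t_1\cdots t_{n_0}$ in the specialization of $\mathcal R$. In type $D$, we use here that $\mathcal R$ is symmetric in $X$ and $Y$, so that it vanishes on $W_{n_0}\setminus W(D_{n_0})$.

A principal minor of $E$ is $1$ if consecutive indices $j<j'$ always satisfy $\mathsf h(j)<j'$. Otherwise it has two equal rows. Put $a_i=\sum_{j\in A_i}t_j$ and $o_i=\sum_{j\in O_i}t_j$, and define monic polynomials in $x$ by
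\[
D_0=1,\qquad D_1=x+a_1,\qquad D_{i+1}=(x+a_{i+1})D_i+x\,o_iD_{i-1}.
\]
The matrices $E+E'$ and $E-E'$ arise from $E$ by multiplying the rows in $O_g$ by $2$ and by $0$. Sorting the principal minors by their largest index gives
\[
\det(x+\mathbf t(E-E'))=x^{n_0-g}D_g,\qquad\det(x+\mathbf t(E+E'))=x^{n_0-g}(D_g+2o_gD_{g-1}).
\]
Since $D_i(0)=a_1\cdots a_i$, the resultants satisfy
\begin{align*}
\Res(D_g+2o_gD_{g-1},D_g)&=\pm(2o_g)^g\Res(D_g,D_{g-1}),\\
\Res(D_{i+1},D_i)&=\pm o_i^i\,a_1\cdots a_i\,\Res(D_i,D_{i-1}).
\end{align*}
If $g'=g$, then $\mathcal R$ specializes to the first resultant, up to sign. If $g'=g+1$, we include one more zero eigenvalue of $\mathbf t(E+E')$, which contributes a further factor $\pm a_1\cdots a_g$. In both cases $\mathcal R$ specializes to the monomial
\[
\pm2^g\prod_{i=1}^go_i^{\,i}\,a_i^{\,g'-i}.
\]
This proves the proposition at $\vv=1$, up to sign.

The coefficients of $\varrho_\vv(c_y)$ are nonnegative. This fixes the sign and proves the vanishing for general $\vv$. In the remaining case, the set $\{w\leq y\}$ is stable on both sides under $\prod_iS_{A_i}\times S_{O_i}$. So $\overline{X(y)}$ is the preimage of a closed subvariety of the corresponding partial flag variety. By Theorem~\ref{thm:lusztig}(2) and Leray--Hirsch, $\varrho_\vv(c_y)$ is $\prod_i[i]![g'-i]!$ times a Laurent polynomial with nonnegative integer coefficients. That polynomial is invariant under $\vv\mapsto\vv^{-1}$ and has value $1$ at $\vv=1$, so it equals $1$.
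\end{proof}

\section{The Product Formula}\label{sec:product}

We now prove Theorem~\ref{thm:product}. Given $\nn$, begin with the block sizes $|O_i|=i$ and $|A_i|=g'-i$ of Proposition~\ref{prop:cusp}. For $1\leq j\leq r$, enlarge $A_{g-2r+2j}$ by $n_j-2M'$ elements. The sizes now add up to $n$. Let $z=z_\nn$ be the resulting chain element, and set
\[
\Gamma_\nn=\prod_{i=1}^g[i]!\,[\,|A_i|\,]! .
\]

\begin{lem}\label{lem:support}
Let $\chi\in\Irr(W)$ be labeled by $(\xi,\eta)$.
\begin{enumerate}
\item If $\chi_\vv(c_z)\neq0$, then $\ell(\xi),\ell(\eta)\leq g$ and $\Sigma^1_{r,r}(\xi,\eta)\geq n-\binom{M+1}2$.
\item If $(\tau_z,\chi)\neq0$, then $\Sigma^1_M(\xi,\eta)\geq n-\binom{M+1}2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\chi$ has a nonzero vector fixed by the symmetric groups on $j$ disjoint sets of total size $N$. Then Pieri's rule gives $|\xi|_j+|\eta|_j\geq N$.

The set $\{w\leq z\}$ is stable on the left under $\prod_iS_{A_i\cup O_i}$. If $\chi_\vv(c_z)\neq0$, this group has a nonzero fixed vector, which gives the first claim in (1).

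Next, $c_{(i)}$ and $c_{(j)}$ commute for $|i-j|\geq2$. As for Coxeter elements of a path, any two orderings of $c_{(1)}\cdots c_{(g+1)}$ are related by commutations and cyclic shifts, so they have the same trace. Hence $c_{(g)}c_{(g-2)}\cdots$ acts nontrivially. The $r$ sets $C_g,C_{g-2},\dots$ are disjoint. Their complement is the union of the $A_i$ with $i\not\equiv g\pmod2$, which has size $r(r-\epsilon)$. So $|\xi|_r+|\eta|_r\geq n-r(r-\epsilon)$, which is the second claim.

Part (2) follows because $\Sigma^1_M$ is constant on families.
\end{proof}

\begin{prop}\label{prop:mult}
If $\kappa\vdash n$ has exactly $M$ parts and $\kappa_M\geq M'$, then $(\tau_z,\chi_{\kappa,\emptyset})=\Gamma_\nn\, s_\kappa\langle\nn\rangle$.
\end{prop}

\begin{proof}
Put $\bar\kappa_i=\kappa_i-M'$ for $i\leq M$, and consider the family of Lemma~\ref{lem:laplace}. We have $\chi_{\kappa,\emptyset}=\chi_{S_1}$, where $S_1=S_c\triangle\{1,\dots,M\}$. So we must compute $\varrho_{S_1,\vv}(c_z)$.

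On this family, $\Sigma_M^1=n-\binom{M+1}2$. Suppose that $\chi_{S',\vv}(c_z)\neq0$. By Lemma~\ref{lem:support}(1), each row of its symbol then contains $r$ of the $M$ largest entries. So $S'\triangle S_0$ meets $\{1,\dots,M\}$ in an even number of elements. By Theorem~\ref{thm:lusztig}(1), $\chi_{S'}$ has the same coefficient in $\varrho_{S_1}$ and in $\varrho_{S_c}$. Lemmas~\ref{lem:laplace} and~\ref{lem:support}(1) now give
\[
(\tau_z,\chi_{\kappa,\emptyset})=\varrho_{S_c,\vv}(c_z)=\bigl(s_{\bar\kappa}[X+Y]\,\varrho\bigr)_\vv(c_z).
\]

We evaluate this by Lemma~\ref{lem:induce}. Here $f$ runs over the vectors in $\{0,\pm1\}^n$ with exactly $n_0$ zeros. By Lemma~\ref{lem:chain}(1), the component of $z_f$ in the factor of rank $n_0$ is the chain element with blocks $A_i\cap f^{-1}(0)$ and $O_i\cap f^{-1}(0)$. By Proposition~\ref{prop:cusp}, $f$ contributes only if it vanishes on every $O_i$ and has exactly $g'-i$ zeros on each $A_i$.

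For such $f$, let $b_i^\pm=|A_i\cap f^{-1}(\pm1)|$. Lemma~\ref{lem:chain}(1) shows that the type-$A$ component of $z_f$ is the longest element of a Young subgroup $\prod_iS_{b_i^+}\times S_{b_i^-}$. So the contribution of $f$ is
\[
\vv^{a(f)}\,\Bigl(s_{\bar\kappa},\prod_ih_{b_i^+}h_{b_i^-}\Bigr)\prod_i[i]!\,[g'-i]!\,[b_i^+]!\,[b_i^-]! .
\]
An index $j\in A_i$ is joined by tangent weights to the $i-1$ smaller indices in $O_{i-1}$ and to the $i$ larger indices in $O_i$. Together these weights add $-f(j)$ to $a(f)$. Hence
\[
a(f)=\sum_i\Bigl(b_i^--b_i^++\sum_{j<j'\text{ in }A_i}\sgn\bigl(f(j')-f(j)\bigr)\Bigr).
\]
When we sum over the rearrangements of $f$ within $A_i$, the inner sum produces the quantum multinomial coefficient $[\,|A_i|\,]!/([g'-i]![b_i^+]![b_i^-]!)$. The total is therefore
\[
\Gamma_\nn\sum_{b^\pm}\vv^{\sum_i(b_i^--b_i^+)}\Bigl(s_{\bar\kappa},\prod_ih_{b_i^+}h_{b_i^-}\Bigr),
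\]
where $b_i^++b_i^-$ is the number of elements added to $A_i$. The sum equals $s_{\bar\kappa}\langle n_1-2M',\dots,n_r-2M'\rangle=s_\kappa\langle\nn\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
The hypotheses give $\nu_k-k+\epsilon\geq M-k>0$ if $k>0$. They also imply that $\Sigma^1_M(\nu,\emptyset)=n-\binom{M+1}2$ is attained only at $(M,0)$.

Suppose that a product \eqref{eq:terms} pairs nontrivially with $\tau_z$. Comparing Lemma~\ref{lem:support}(2) with Lemma~\ref{lem:bound}, we find that $\Sigma^1_{M,0}(\xi,\eta)=n-\binom{M+1}2$. That is, $\eta=\emptyset$ and $\xi=(\lambda,\pi)$ has at most $M$ parts. Since $\pi\leq\mu$, it has exactly $M$ parts, and the last is at least $\nu_M$. Theorem~\ref{thm:dual} and Proposition~\ref{prop:mult} now give
\[
\alpha_\nu^z=\Gamma_\nn\sum_{\ell(\pi)\leq M-k}K^{-1}_{\mu\pi}\,s_{(\lambda,\pi)}\langle\nn\rangle .
\]
In $M-k$ variables, $m_\mu$ is the sum of $s_\pi$ over the distinct rearrangements $\pi$ of $\mu$. Straightening the last $M-k$ entries therefore turns $F_\nu\langle\nn\rangle$ into the sum above.
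\end{proof}

\begin{rem}
The argument plays the two kinds of symbols against each other, and their dominance orders can disagree. In type $C_9$, the step-$1$ symbol of $(333,\emptyset)$ strictly dominates that of $(332,1)$, while for step $2$ the reverse holds: The unipotent classes are $(6,4,3,3,2)<(6,4,4,2,2)$. For this reason we have made no use of the comparison of orders in \cite[\S6]{T1}.
\end{rem}

\section{Examples}\label{sec:examples}

We begin with a check against known data, then prove Theorem~\ref{thm:explicit}.

\begin{ex}
Take $n=3$, $\delta\in\{1,2\}$, $\nu=(2,1)$ and $M=2$. Then $\phi_\nu=\psi_{21,\emptyset}-\psi_{11,1}+\psi_{\emptyset,111}$. Theorem~\ref{thm:product} gives $\alpha^z_\nu=[2]!\cdot[2]=\vv^2+2+\vv^{-2}$. This agrees with the entries for $z=2321$ in the tables of \cite[\S7]{T1} for $B_3$ and $C_3$.
\end{ex}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
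Take $M=6$ and the following data.
\[
\begin{array}{c|c|c|l|l}
\text{type}&\delta&M'&\chi_{\nu,\emptyset}&\nn\\ \hline
C_{46}&1&5&\psi_{(9,8,8,8,8,5),\emptyset}&(14,16,16)\\
D_{52}&0&6&\psi_{(10,9,9,9,9,6),\emptyset}|_W&(16,18,18)\\
B_{58}&-2&7&\psi_{\emptyset,(11,10,10,10,10,7)}&(18,20,20)
\end{array}
\]
In each case $k=4$. With $b=M'+3$, we have $\lambda=(b+1,b,b,b)$, $\mu=(b,b-3)$ and $\nn=(2b-2,2b,2b)$. So
\[
F_\nu=s_{(b+1,b,b,b,b,b-3)}-s_{(b+1,b,b,b,b-1,b-2)} .
\]
Let a bar denote inversion of the six variables. Pieri's rule gives
\[
\frac{F_\nu}{(x_1\cdots x_6)^b}=(s_1\bar s_3-\bar s_2)-(s_1\bar s_{21}-\bar s_2-\bar s_{11})=s_1\bar p_3-s_1\bar s_{111}+\bar s_{11}.
\]
Applying $\langle-2,0,0\rangle$ to the three terms, we find
\[
F_\nu\langle\nn\rangle=[2](\vv^3+\vv^{-3})-2[2]^2+1=\vv^4-\vv^2-3-\vv^{-2}+\vv^{-4}.
\]
Theorem~\ref{thm:product} now settles the three ranks in the table. For larger ranks, append parts equal to $1$ to $\nu$ and apply Corollary~\ref{cor:remove} with $y$ the identity, so that $\tau_y=h_1^a$.
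\end{proof}

\begin{ex}
In type $C_{46}$, the element $z$ is the longest element of the set
\[
S_{[1,10]}\cdot S_{[10,16]}\cdot S_{[15,28]}\cdot S_{[26,34]}\cdot S_{[31,46]}\cdot W(C_5),
\]
where $W(C_5)$ acts on the last five coordinates. The factor $\Gamma$ is $[9]!^2\,[7]!\,[5]!\,[4]!^2\,[3]!\,[2]!^2$.
\end{ex}

\section{Typical Characters}

This section proves Theorem~\ref{thm:almost}. Corollary~\ref{cor:remove} reduces us to partitions in which $\mu$ has two or three parts. Their signs are controlled by a calculation in four variables.

\subsection{Four Rows}

We normalize a nonzero Laurent polynomial $F\langle\nn\rangle$ by dividing by its highest power of $\vv$ and setting $q=\vv^{-2}$. The result is a palindromic polynomial $\beta(q)=\sum_l\beta_lq^l$.

\begin{lem}\label{lem:four}
Let $a'\geq a>b>c>c'\geq0$. Put $j=a-b+1$ and $d=b-c$, and assume that $d\geq2\binom{j+3}3$. Let $\beta$ be the normalization of either
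\begin{enumerate}
\item $\bigl(s_{(a',a,b,c)}+s_{(a',a,c,b)}\bigr)\langle a'+b-1,\,a+c+1\rangle$, or
\item $\bigl(\sum_\pi s_{(a,\pi)}\bigr)\langle a+c,\,b+c'\rangle$, summed over the six rearrangements $\pi$ of $(b,c,c')$.
\end{enumerate}
Then $\beta_0>0>\beta(1)$, and $|\beta_l|\leq Cj(l+1)^3$ for an absolute constant $C$.
\end{lem}

\begin{proof}
Let $H(x)=\sum_iH_ix^i=(1-x)^{-2}(1-\vv^2x)^{-1}(1-\vv^{-2}x)^{-1}$. For $\gamma\in\mathbb Z_{\geq0}^4$ and $l=\gamma+(3,2,1,0)$, the Laplace expansion of the alternant gives
\begin{equation}\label{eq:four}
s_\gamma(\vv,\vv^{-1},\vv x,\vv^{-1}x)=H(x)\sum(-1)^{i_1+i_2+1}[l_{i_1}-l_{i_2}][l_{i_3}-l_{i_4}]\,x^{l_{i_3}+l_{i_4}-1}.
\end{equation}
The sum runs over $i_1<i_2$ in $\{1,2,3,4\}$, with complement $i_3<i_4$. At $\vv=1$, we have $H_i=\binom{i+3}3$.

(1) Put $e=a'-a+1$. Taking the coefficient of $x^{a+c+1}$ in \eqref{eq:four}, we obtain
\[
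[e]\,(\vv^d+\vv^{-d})\,H_j-[e+j]\,[j+d+1].
\]
This is negative at $\vv=1$ by the hypothesis on $d$. The two terms have the same degree. Since $j\geq2$, their normalizations begin
\[
(1+q+\dots+q^{e-1})(1+2q+4q^2+\cdots)\qquad\text{and}\qquad1+2q+3q^2+\cdots .
\]
So the difference begins with $q$ if $e\geq2$, and with $q^2$ if $e=1$. The bound on $\beta_l$ holds because the coefficient of $\vv^{2j-2l}$ in $H_j$ is at most $(l+1)^2$.

(2) The sum is the alternating sum of \eqref{eq:four} over the vectors $l=(a+3,b+i,c+i',c'+i'')$, where $(i,i',i'')$ is a permutation of $(2,1,0)$. Only $(i_1,i_2)=(1,2)$ and $(1,3)$ contribute to the coefficient of $x^{b+c'}$. At $\vv=1$ they give
\[
2\bigl(jH_d-2(j+1)H_{d-1}+(j+2)H_{d-2}\bigr)+2(j+d)=2j(d+2)-2d^2<0 .
\]
The top power of $\vv$ in $\sum_\pi s_{(a,\pi)}(\vv x_1,\vv^{-1}x_1,\vv x_2,\vv^{-1}x_2)$ comes from the two terms with $\pi_1=b$. Its coefficient is $s_{(a,b)}(x_1,x_2)\,m_{(c,c')}(x_1,x_2)$, in which $x_1^{a+c}x_2^{b+c'}$ occurs positively. Thus $\beta_0>0$.

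Finally, each nonzero term is $\pm s_\kappa$ with $\kappa_1=a$ and $b-2\leq\kappa_2\leq b$. The corresponding module is a quotient of a generalized Verma module for $\mathfrak{gl}_2\times\mathfrak{gl}_2\subset\mathfrak{gl}_4$. So it contributes at most $(j+2)\binom{l+3}3$ to $|\beta_l|$.
\end{proof}

\subsection{Loss of Unimodality}

Repeated multiplication by $1+q$ eventually moves the first sign change of a polynomial, and unimodality fails when it does. The next lemma bounds how long this takes.

\begin{lem}\label{lem:unimodal}
Let $\beta\in\mathbb Z[q]$ be palindromic, with $\beta_0>0>\beta(1)$ and $|\beta_l|\leq B(l+1)^3$. Let $\gamma$ be a product of $s\geq17B$ factors $1+q+\dots+q^{a-1}$ with $a\geq2$. Put $c=\beta\gamma$ and $D=\deg c$. Suppose that
\[
N_0>25\cdot40^5B^2\qquad\text{and}\qquad\binom{N_0}{40}>25B^2D^6 .
\]
Then $(1+q)^Nc$ fails $(\vartriangle)$ for some $N$ with $0\leq N\leq N_0$.
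\end{lem}

\begin{proof}
Write $c_i^{(N)}$ for the coefficients of $(1+q)^Nc$. By palindromicity, it suffices to find $N$ and $i\leq D/2$ with $c^{(N)}_{i-1}>c^{(N)}_i>0$. Let $j$ be the least index with $c_j\leq0$. Then $j\leq D/2$, and we may assume that $0<c_0\leq\dots\leq c_{j-1}$.

We claim that $j>s/(17B)$. The coefficient $\gamma_i$ counts the points with coordinate sum $i$ in a box of dimension $s$. Counting adjacent pairs of points gives $i\gamma_i\geq(s-i+1)\gamma_{i-1}$. If the claim were false, we would have $\gamma_i\geq16B\gamma_{i-1}$ for all $i\leq j$. Since $|\beta_l|\leq(8B)^l$ for $l\geq1$, this would give $c_j\geq\gamma_j(1-\sum_{l=1}^j2^{-l})>0$. So the claim holds. In particular, $j\geq2$.

Put $\pi=q\gamma'/\gamma=\sum_{l\geq1}\pi_lq^l$, so that $|\pi_l|\leq sl$. Compare the coefficients of $q^j$ in the identity $\beta\cdot qc'=(q\beta'+\pi\beta)c$:
\[
j\beta_0c_j=\sum_{l=1}^j\bigl((2l-j)\beta_l+(\pi\beta)_l\bigr)c_{j-l}.
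\]
Since $|(\pi\beta)_l|\leq sBl^5$ and $s<17Bj$, we obtain
\[
|c_j|\leq25B^2\sum_{l=1}^jl^5c_{j-l}\leq25B^2\Bigl(\sum_{l=1}^{39}l^5c_{j-l}+D^6c_{j-40}\Bigr)<\sum_{l\geq1}\binom{N_0}lc_{j-l}.
\]
Thus $c_j^{(N_0)}>0$. Let $N\geq1$ be least with $c_j^{(N)}>0$. All coefficients of index $<j$ stay positive, so
\[
0<c_j^{(N)}=c_j^{(N-1)}+c_{j-1}^{(N-1)}\leq c_{j-1}^{(N-1)}<c_{j-1}^{(N)} .\qedhere
\]
\end{proof}

\subsection{Random Partitions}

\begin{proof}[Proof of Theorem~\ref{thm:almost}]
Put $T=\lceil\log^2n\rceil$ and $N_0=\lfloor n^{1/3}\rfloor$. We claim that almost all $\nu\vdash n$ have the following properties.
\begin{enumerate}
\item[(i)] Any $T$ consecutive integers in $[1,2\sqrt n]$ include a part of $\nu$.
\item[(ii)] Both $1$ and $2$ occur at least $N_0$ times in $\nu$.
\end{enumerate}
Indeed, the number of partitions of $n$ is $p(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$ by Hardy--Ramanujan. So (ii) holds for a proportion $p(n-3N_0)/p(n)\to1$. For (i), put $x=e^{-\pi/\sqrt{6n}}$. The number of partitions of $n$ with no part in a given interval $I$ is at most
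\[
x^{-n}\prod_{i\notin I}(1-x^i)^{-1}\leq e^{\pi\sqrt{2n/3}}\bigl(1-e^{-2\pi/\sqrt6}\bigr)^T .
\]
Summing over the at most $2\sqrt n$ intervals gives $o(p(n))$.

Fix $\delta$, and let $\nu=(\lambda,\mu)$ satisfy (i) and (ii), with $n$ large. By (i), $\nu$ has at least $\sqrt n/T-2$ parts $\geq\sqrt n$, so $k\geq\sqrt n/T-2$. Also $k(2k-2)\leq n$, so (i) applies to all the intervals used below.

By \eqref{eq:split}, any part $\geq2k+4$ belongs to $\lambda$, and any part $\leq2k-3$ belongs to $\mu$. So $a=\lambda_k$ is at most $2k+3+T$, and $\mu$ has parts
\[
b\in[2k-2-T,\,2k-3]\qquad\text{and}\qquad c>c'\ \text{ in }[k+4,\,k+3+2T].
\]
Then $j=a-b+1=O(T)$ and $d=b-c\geq k-O(T)$. So Lemma~\ref{lem:four} applies, with $a'=\lambda_{k-1}$.

Let $\nu^\circ=(\lambda,b,c)$ if $k$ is even, and $\nu^\circ=(\lambda,b,c,c')$ if $k$ is odd. Its number of parts $M=2r$ is even, and its last part is at least $k+4\geq M'$. Put $n_i=\lambda_{2i-1}+\lambda_{2i}$ for $i\leq r-2$. Take $(n_{r-1},n_r)$ from case (1) of Lemma~\ref{lem:four} if $k$ is even, and from case (2) if $k$ is odd.

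In any tableau contributing to $F_{\nu^\circ}\langle\nn\rangle$, rows $2i-1$ and $2i$ consist of all the entries $2i-1$ and $2i$, for each $i\leq r-2$. So up to a power of $\vv$, Theorem~\ref{thm:product} gives
\[
\alpha_{\nu^\circ}^{z_\nn}=\Gamma_\nn\prod_{i\leq r-2}[\lambda_{2i-1}-\lambda_{2i}+1]\cdot\beta,
\]
with $\beta$ as in Lemma~\ref{lem:four}.

Now restore the parts $\theta=\nu\setminus\nu^\circ$. For $0\leq N\leq N_0$, replace $N_0-N$ pairs of parts $(2,1)$ of $\theta$ by blocks of size $3$. In the resulting Young subgroup, let $y_N$ be a Coxeter element on each new block and the longest element on every other block. It is smooth. The longest element of $S_i$ has $\tau=[i]!\,h_i$, while a Coxeter element of $S_3$ has $\tau=[3]h_3+h_2h_1$. Since $\theta$ already contains all the parts of $\mu$ equal to $3$, only the term $h_\theta$ of $\tau_{y_N}$ survives in Corollary~\ref{cor:remove}. Hence
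\[
\alpha_\nu^{y_N\times z_\nn}=[2]^{N-N_0}\prod_i[\theta_i]!\cdot\alpha^{z_\nn}_{\nu^\circ}.
\]

After normalization this is $(1+q)^N\beta\gamma$, where $\gamma$ is a product of at least $\binom k2$ factors $1+\dots+q^{i-1}$ with $i\geq2$. Since $\beta_0>0>\beta(1)$, it fails $(\pm)$ and $(+)$ for every $N$. Finally, Lemma~\ref{lem:unimodal} applies with $B=O(T)$ and $D\leq n^2$, because $\binom{N_0}{40}$ grows like $n^{40/3}$. So $(\vartriangle)$ fails as well for some $N$.
\end{proof}

\end{document}
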